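# Islands in rough seas: the island formula for holographic interfaces far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the thin-brane model of a holographic interface, the island formula has been derived from the Ryu–Takayanagi prescription in the vacuum and in thermal equilibrium. We extend the derivation to states in which arbitrary time-dependent energy fluxes hit the interface from both sides. At large tension we prove that the minimal extremal surface crosses the brane once, at the quantum extremal surface, and that the two entropies agree. For intervals centred on the interface we obtain the entropy in closed form at every tension. We then scatter pure states off the interface and show that they form a one-sided black hole on the brane. The island dominates at every tension once enough radiation has been collected, and at large tension we determine the Page curve exactly at all times. The closed formula and the dominance of the island also hold for smooth domain walls obeying the null energy condition.

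## 1 Introduction and summary

The island formula [2,3] computes the entropy of Hawking radiation by extremizing a generalized entropy over regions of the gravitating spacetime. In double holography it can be tested against an independent calculation, that of a Hubeny–Rangamani–Takayanagi (HRT) surface [4] in one more dimension [3,5].

Interface conformal field theories (ICFTs) are well suited to this test, because their duals need no rule for surfaces that end on a brane. Anous, Meineri, Pelliconi and Sonner [1] considered two AdS$_3$ regions joined along a thin brane. They showed that at large tension the geodesic crossing the brane reproduces the island formula, in the vacuum and in the thermofield double. They left open the case of black holes formed from collapse, the computation of energy transmission in the brane picture, and the removal of the thin-brane approximation.

The match has since been extended to more general regions and brane matter [6,7]. For a boundary CFT (BCFT) it has been studied in excited states [8], in connection with moving mirrors [9], and at finite tension [10]. In none of these settings is there a net flow of energy through an interface.

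Such flows have been studied separately. Transmission coefficients are known for thin [11] and thick [13] branes, steady states were constructed in [12], and branes carrying chiral waves appear in [14]. For the entanglement in such states we know only of the partial results in [15] and the perturbative analysis in [16]. The difficulty is that these states are not conformal images of the vacuum. There is no symmetry to reduce the geodesic problem, and geodesics may cross the brane many times.

In this paper we solve that problem for the states specified by two arbitrary incoming energy fluxes. Let $\delta$ be the parameter that vanishes at maximal tension, and $\log g$ the interface entropy. Our results are the following.

1. For any incoming fluxes, and any two spacelike separated points on opposite sides of the interface, $S_{\rm HRT}=S_{\rm island}+O(\delta^2)$. Both sides are given explicitly, and the proof excludes all competing geodesics (section 4.2).
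2. For an interval centred on the interface, the entropy is given at every tension by the closed formula (3.2). It differs from the island formula by a state-independent constant.
3. Pure incoming states can form a one-sided black hole on the brane. At every tension the island dominates once enough radiation has been collected. At large tension the exact Page curve is (4.11).
4. The closed formula and the dominance of the island hold for thick walls obeying the null energy condition.

We work in classical gravity and assume the HRT prescription. The main tool is a lower bound on the length of every geodesic, however often it crosses the brane.

Section 2 constructs the geometries and section 3 studies their geodesics. Section 4 derives the island formula and the Page curve. Section 5 treats thick walls, and section 6 concludes. Some estimates are collected in appendix A.

## 2 Double holography with energy flowing through the interface

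### 2.1 Bottom-up model

We use the model of [1]. Side $i\in\{{\rm I},{\rm II}\}$ has AdS radius $L_i$ and central charge $c_i=3L_i/2G_N$. In the vacuum it is foliated by AdS$_2$ slices of radius $a=L_i\cosh(\rho_i/L_i)$, with $\rho_i\le\rho_i^*$. The junction conditions are

$$
a_*\equiv L_{\rm I}\cosh\frac{\rho_{\rm I}^*}{L_{\rm I}}=L_{\rm II}\cosh\frac{\rho_{\rm II}^*}{L_{\rm II}},\qquad \sum_i\frac1{L_i}\tanh\frac{\rho_i^*}{L_i}=T ,
\tag{2.1}
$$

where $|L_{\rm I}^{-1}-L_{\rm II}^{-1}|<T<T_{\max}=L_{\rm I}^{-1}+L_{\rm II}^{-1}$. A global normal coordinate is $\rho=\rho_{\rm I}$ on side I and $\rho=\rho_{\rm I}^*+\rho_{\rm II}^*-\rho_{\rm II}$ on side II. We define

$$
\delta=\frac{L_{\rm I}+L_{\rm II}}{a_*},\qquad \log g=\frac{\rho_{\rm I}^*+\rho_{\rm II}^*}{4G_N},\qquad s=\frac12\Big(1+\tanh\frac{\rho_i}{L_i}\Big),
\tag{2.2}
$$

and write $s_i$ for the value of $s$ at the brane on side $i$. To leading order $\delta$ is the parameter of the same name in [1]. In the large tension limit $\delta\to0$, both $1-s_i$ and $T_{\max}-T$ are $O(\delta^2)$, and $\rho_i^*=L_i\log(1/\delta)+O(1)$.

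We also need

$$
Z=\int_{-\infty}^{\infty}\frac{d\rho}{a^2}=T+T_{\max},\qquad \mathcal T_i=\frac{2}{L_iZ}\in(0,1).
\tag{2.3}
$$

The $\mathcal T_i$ are the energy transmission coefficients of [11], and $c_{LR}=c_i\mathcal T_i$ does not depend on $i$ [20].

### 2.2 Solving the junction conditions with arbitrary flux

In each bath let $y>0$ be the distance from the interface, and set $u=t+y$, $v=t-y$. We write the incoming energy flux as $T^i_{uu}=c_i\mu_i(u)/48\pi$, with $\mu_i$ smooth.

To a function $\mu$ we associate Hill's equation

$$
\ddot\chi=\tfrac14\mu\chi .
\tag{2.4}
$$

Let $H[\mu](v,u)$ be the antisymmetric function that solves it in each argument and has $\partial_uH=1$ at $u=v$. Thus $H[0]=u-v$. We abbreviate $H_i=H[\mu_i]$.

Our only assumption on the fluxes is the quantum energy inequality [17], which holds in unitary CFTs:

$$
\int\big(\dot\chi^2+\tfrac14\mu_i\chi^2\big)\ge0\quad\text{for all compactly supported }\chi .
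\tag{2.5}
$$

By Sturm theory it is equivalent to $H_i(v,u)>0$ for all $u>v$. Convex combinations of $\mu_{\rm I}$ and $\mu_{\rm II}$ inherit it.

The bulk metric is

$$
ds^2=d\rho^2+a^2\big[(\mu-r^2)\,dv^2+2\,dv\,dr\big],\qquad
\mu=\lambda\,\mu_{\rm I}(v)+(1-\lambda)\,\mu_{\rm II}(v),\qquad
\lambda=\frac1Z\int_\rho^\infty\frac{d\rho}{a^2},
\tag{2.6}
$$

with $(v,r,\rho)\in\mathbb R^3$. For $\mu=0$ this is the vacuum, and $r>0$ is its Poincaré patch.

The slices of constant $\rho$ have extrinsic curvature $(\partial_\rho a/a)\,h_{ab}+\frac12a^2\partial_\rho\mu\,\partial_av\,\partial_bv$, where $h$ is the induced metric. Both $\mu$ and $a^2\partial_\rho\mu=(\mu_{\rm II}-\mu_{\rm I})/Z$ are continuous at the brane. The junction conditions therefore reduce to (2.1).

On side $i$, with $j$ the other side,

$$
\mu=(1-s)\,\mu_i+s\,\bar\mu_i,\qquad \bar\mu_i=(1-\mathcal T_i)\,\mu_i+\mathcal T_i\,\mu_j .
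\tag{2.7}
$$

We write $\bar H_i=H[\bar\mu_i]$.

### 2.3 Embedding and boundary dictionary

It remains to check that each side is locally AdS$_3$. Let $\xi(v)$ and $\eta(v)$ be $\mathbb R^2$-valued solutions of (2.4) for $\mu_i$ and $\bar\mu_i$, each with unit Wronskian. With $k=a/L_i$, define the $2\times2$ matrix

$$
X=k\big[\,r\,\xi\otimes\eta+2(1-s)\,\dot\xi\otimes\eta+2s\,\xi\otimes\dot\eta\,\big].
\tag{2.8}
$$

It has $\det X=-1$. In the basis $(\xi,\dot\xi)\otimes(\eta,\dot\eta)$,

$$
dX=\begin{pmatrix} d(kr)+\frac12k\mu\,dv & kr\,dv+de^{\rho_i/L_i}\\[2pt] kr\,dv+de^{-\rho_i/L_i} & 2k\,dv\end{pmatrix},
$$

and $L_i^2\det dX$ is exactly (2.6). So $X$ is a local isometry into the AdS$_3$ hyperboloid.

As $\rho_i\to-\infty$ we have $X\simeq\xi(u)\otimes\eta(v)/z$, where

$$
r=-2\,\partial_v\log H_i(v,u),\qquad z=\frac{L_i\,H_i(v,u)}{2a}.
\tag{2.9}
$$

This is the boundary of a Bañados geometry [18] with flat metric $-du\,dv$. The incoming flux is $c_i\mu_i/48\pi$ and the outgoing flux is $c_i\bar\mu_i/48\pi$, so (2.7) reproduces the transmission law of [11,12]. We cut off at $z=\varepsilon$ and always take $\varepsilon\to0$ first.

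The solution is the retarded one. If both fluxes vanish at negative argument, the region $v<0$ is exactly the vacuum, and only its boundary frame is changed. In particular, suppose that $\mu_i=-2\{f_i,u\}$, where $f_i$ is a diffeomorphism equal to the identity outside a bounded interval of positive $u$. Then (2.6) describes the pure state obtained by acting on the vacuum with these conformal transformations of the incoming modes.

## 3 Geodesics in the scattering geometry

Geodesics are $C^1$ across the brane [1]. Along a geodesic, a prime denotes the derivative with respect to proper length and a dot the derivative with respect to $v$. Define

$$
p=a^2v',\qquad \kappa=a^2(1-\rho'^2).
$$

The geodesic equations for $r$ and $\rho$ give

$$
p'=-r\,p\,v',\qquad \kappa'=-p^2\,\partial_\rho\mu\;\rho' .
\tag{3.1}
$$

By the first equation, $v$ is either strictly monotonic or constant along any geodesic.

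### 3.1 Geodesics on a light cone

Take two boundary points $(v,u_{\rm I})$ and $(v,u_{\rm II})$ on opposite sides, with the same $v$. The endpoints of an interval centred on the interface are an example.

Any geodesic joining them has constant $v$. The remaining equations are then $\rho'=\pm1$ and $(a^2r')'=0$. Thus $r$ is an affine function of $\lambda$, and there is exactly one geodesic. Its length is the range of $\rho$ between the cutoffs, which by (2.9) sit at $\rho_i=-L_i\log(H_i/\varepsilon)$. Therefore, at every tension,

$$
\boxed{\;S=\sum_i\frac{c_i}{6}\log\frac{H_i(v,u_i)}{\varepsilon}+\log g\;}
\tag{3.2}
$$

Only the incoming fluxes appear. For a steady state with incoming inverse temperatures $\beta_i$ and an interval of half-width $\sigma$, we have $H_i=(\beta_i/\pi)\sinh(2\pi\sigma/\beta_i)$. The coarse-grained entropy production discussed in [12] does not show up in this fine-grained entropy.

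### 3.2 Geodesics leaving a boundary point

Fix a boundary point $A=(v_A,u_A)$ on side $i$. For $v<u_A$ set

$$
P(v)=H_i(v,u_A),\qquad Q(v)=\bar H_i(v_A,v),\qquad \alpha=2s\frac{\dot Q}{Q}+2(1-s)\frac{\dot P}{P}.
$$

The inner product of (2.8) with $\xi(u_A)\otimes\eta(v_A)/\varepsilon$ gives the distance from $A$ within side $i$:

$$
d_i=L_i\log\Big[\frac{a}{L_i\varepsilon}\,P\,Q\,(r+\alpha)\Big].
\tag{3.3}
$$

The geodesics leaving $A$ are the gradient lines of $d_i$. Along them

$$
p=\partial_rd_i=\frac{L_i}{r+\alpha},\qquad
\rho_i'=2s-1+\frac{L_i\,p}{a^2}\Big(\frac{\dot Q}{Q}-\frac{\dot P}{P}\Big).
\tag{3.4}
$$

Split $p$ into $p_{\rm in}=(1-s)p$ and $p_{\rm out}=sp$, so that $e^{2\rho_i/L_i}=p_{\rm out}/p_{\rm in}$. Using $\dot p=-rp$, $\dot s=L_i\rho_i'/2p$ and $L_i^2/a^2=4s(1-s)$, the flow becomes

$$
\frac{d}{dv}\frac{p_{\rm in}}{P^2}=-\frac{L_i}{2P^2},\qquad
\frac{d}{dv}\frac{p_{\rm out}}{Q^2}=-\frac{L_i}{2Q^2}.
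\tag{3.5}
$$

### 3.3 A lower bound on the length

Consider any boundary-anchored geodesic along which $v$ increases from $v_1$ to $v_2$. We compare it with its projection along $\partial_r$ onto a spacelike slice. The idea of projecting along null rays is familiar from the maximin construction [19]. Here it yields an explicit identity.

In each bath choose a spacelike curve $u=u_i(v)>v$ over $[v_1,v_2]$, passing through those endpoints that lie in that bath. Let $r_i(v)$ be the value of (2.9) along it. Then

$$
m_i\equiv\mu_i-r_i^2+2\dot r_i=-\frac{4\dot u_i}{H_i^2}>0 .
$$

Define

$$
\bar r=\lambda r_{\rm I}+(1-\lambda)r_{\rm II},\quad \bar m=\lambda m_{\rm I}+(1-\lambda)m_{\rm II},\quad x=r-\bar r,\quad \dot w=r_{\rm I}-r_{\rm II},\quad \tilde\rho=\rho-\frac wZ .
$$

By (3.1), $2px'=2(px)'+2rx\,pv'$. Inserting this in the unit-speed condition gives

$$
1=\rho'^2+a^2\big[(\mu-\bar r^2+x^2)v'^2+2v'\bar r'\big]+2(px)' .
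$$

Now use $a^2\partial_\rho\lambda=-1/Z$ and $\mu-\bar r^2+2\partial_v\bar r=\bar m+\lambda(1-\lambda)\dot w^2$. The result is

$$
1=\tilde\rho'^2+B\,w'^2+p\,v'(\bar m+x^2)+2(px)',\qquad B=a^2\lambda(1-\lambda)-\frac1{Z^2}.
\tag{3.6}
$$

On side $i$,

$$
B=\frac{L_i^2\,\mathcal T_i(1-\mathcal T_i)}{4(1-s)}\ \ge\ b^2,\qquad
\frac{b}{4G_N}=\frac1{12}\sqrt{c_{LR}(c_{\min}-c_{LR})}>0,
\tag{3.7}
$$

where $c_{\min}=\min(c_{\rm I},c_{\rm II})$.

At the endpoints $x\to0$, while $p\propto\exp(-\int r\,dv)$ stays finite. The total derivative in (3.6) therefore drops out upon integration. Using $Y^2\ge2|Y|-1$ in two ways, we find that the length $\ell$ obeys

$$
\ell\ \ge\ \int|d\tilde\rho|+\frac12\int p\,(\bar m+x^2)\,dv ,
\tag{3.8}
$$

$$
\ell\ \ge\ \int\sqrt{d\tilde\rho^2+b^2dw^2+a^2\bar m\,dv^2}.
\tag{3.9}
$$

Nothing was assumed about the number of brane crossings.

The last term of (3.8) controls $p$. Suppose that $\bar m\ge m_0$, that $\bar r$ is bounded, and that $v_2-v_1$ is bounded below. Since $|\dot p|=p|r|$,

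$$
\sup p\ \le\ \Big(\frac1{v_2-v_1}+\frac12\Big)\int p\,(1+r^2)\,dv\ \le\ C\Big(1+\frac1{m_0}\Big)\int p\,(\bar m+x^2)\,dv .
\tag{3.10}
$$

Here and below $C$ is a positive constant that may change from line to line.

### 3.4 How far a crossing geodesic goes

Let $\delta$ be small, and let a geodesic leave a boundary point on side $i$ with $0<p\le p_0$ throughout. Suppose that $\dot Q/Q-\dot P/P\ge-C$, and that the fluxes are bounded over its range of $v$.

At its first contact with the brane, (3.4) gives $\rho_i'\ge1-C(1+p_0)/a_*^2$. If $p_0\ll\delta^{-2}$ the geodesic therefore crosses transversally, with $\kappa\le C(1+p_0)$.

While $\rho$ remains monotonic, (3.1) shows that $\kappa$ changes by at most $p_0^2\sup|\mu_{\rm I}-\mu_{\rm II}|$. A turning point requires $a^2=\kappa$. Hence the geodesic cannot turn around until it has penetrated the other side $j$ to a depth

$$
\Delta\rho\ \ge\ \rho_j^*-L_j\log\big[C(1+p_0)\big].
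\tag{3.11}
$$

## 4 Entanglement entropy and the island formula

### 4.1 Generalized entropy on the brane

We first compute in the two-dimensional description of [1], without using the bulk. Both CFTs extend onto a gravitating region, where they share a dynamical metric. There is no area term, and CFT$_i$ has proper cutoff $L_i$ there.

The trace of the metric equation makes this region locally AdS$_2$, with radius $a_*$. Label its null rays by the bath times $v$ and $u$ at which they leave or reach the interface. The metric is then

$$
-\frac{4a_*^2\,du\,dv}{H_0(v,u)^2}=a_*^2\big[(\mu_0-r^2)\,dv^2+2\,dv\,dr\big],\qquad r=-2\,\partial_v\log H_0(v,u),
$$

where $H_0=H[\mu_0]$ for some function $\mu_0$.

The modes entering from bath $i$ carry a flux $c_i(\mu_i-\mu_0)/48\pi$ relative to the AdS$_2$ vacuum. The traceless part of the metric equation sets the total flux to zero, so

$$
\mu_0=\frac{c_{\rm I}\mu_{\rm I}+c_{\rm II}\mu_{\rm II}}{c_{\rm I}+c_{\rm II}}.
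\tag{4.1}
$$

The modes moving towards the interface remain in the AdS$_2$ vacuum, and enter bath $i$ with flux $c_i\mu_0/48\pi$. The brane picture thus predicts $\mathcal T_{\rm I}=c_{\rm II}/(c_{\rm I}+c_{\rm II})$. This is (2.3) at $T=T_{\max}$, and accordingly $\bar\mu_i=\mu_0+O(\delta^2)$.

Let the radiation region be the part of the two baths beyond the points $A_i=(v_i,u_i)$. As in [1], let the island be the part of the brane beyond a point $(v,u)$. The CFT formula for a single interval gives

$$
S_{\rm gen}=\sum_i\frac{c_i}{6}\log\Big[\frac{H_i(v,u_i)\,H_0(v_i,u)}{\varepsilon L_i}\,\frac{2a_*}{H_0(v,u)}\Big].
$$

A Wronskian identity gives $2H_0(v_i,u)/H_0(v,u)=(r+2\partial_v)H_0(v_i,v)$. So, in coordinates that extend behind the horizon,

$$
S_{\rm gen}(v,r)=\sum_i\frac{c_i}{6}\log\Big[\frac{a_*}{L_i\varepsilon}\,H_i(v,u_i)\,\big(r+2\partial_v\big)H_0(v_i,v)\Big].
\tag{4.2}
$$

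This is defined where both factors are positive, that is, where the island endpoint is spacelike to the $A_i$. The entropy $S_{\rm island}$ is the least critical value of (4.2).

### 4.2 Semi-infinite intervals in an arbitrary scattering state

Let $A_{\rm I}$ and $A_{\rm II}$ be spacelike separated, so that $u_{\rm I}>v_{\rm II}$ and $u_{\rm II}>v_{\rm I}$.

**Equal values of $v$.** If $v_{\rm I}=v_{\rm II}$, the only critical point of (4.2) is at $v=v_{\rm I}$ and $r=\sum c_ir_i/\sum c_i$, where $r_i$ is the value of (2.9) at $A_i$. The geodesic of section 3.1 crosses the brane at this point up to $O(\delta^2)$. Comparing with (3.2), and using $e^{\rho_i^*/L_i}=2s_ia_*/L_i$, we find at every tension

$$
S_{\rm HRT}-S_{\rm island}=\sum_i\frac{c_i}{6}\log s_i .
\tag{4.3}
$$

The difference is independent of the state, and is $O(\delta^2)$.

**The general case.** Without loss of generality take $v_{\rm I}<v_{\rm II}$. We hold the fluxes and the endpoints fixed and let $\delta\to0$.

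Evaluate the distances (3.3) on the brane, with $P_i,Q_i,\alpha_i$ referring to $A_i$. The sum $d_{\rm I}+d_{\rm II}$ can be stationary in $r$ only if $Q_{\rm I}Q_{\rm II}<0$, which means $v_{\rm I}<v<v_{\rm II}$. There it is strictly concave in $r$, and its maximum is

$$
F(v)=L_{\rm I}\log\frac{P_{\rm I}}{|Q_{\rm II}|}+L_{\rm II}\log\frac{P_{\rm II}}{Q_{\rm I}}+(L_{\rm I}+L_{\rm II})\log\frac{W}{\varepsilon\delta},
\qquad W=Q_{\rm I}|Q_{\rm II}|(\alpha_{\rm I}-\alpha_{\rm II}).
\tag{4.4}
$$

At the maximum, $|p|=(L_{\rm I}+L_{\rm II})Q_{\rm I}|Q_{\rm II}|/W$.

The replacements $s_i\to1$ and $\bar\mu_i\to\mu_0$ turn $d_{\rm I}+d_{\rm II}$ into $4G_NS_{\rm gen}$. They turn $W$ into twice a Wronskian, $2H_0(v_{\rm I},v_{\rm II})>0$. Call the resulting function $F_0$.

These replacements multiply $Q_i$ and $W$ by $1+O(\delta^2)$, uniformly in $v$. Hence $F=F_0+O(\delta^2)$ uniformly on $(v_{\rm I},v_{\rm II})$. Since $F_0\to+\infty$ at both ends, the minima of $F$ stay in a fixed compact subinterval and accumulate at minima of $F_0$.

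We will show that for small enough $\delta$ the HRT length is exactly $\min F$. It follows that

$$
\boxed{\;S_{\rm HRT}=S_{\rm island}+O(\delta^2)\;}
\tag{4.5}
$$

with

$$
S_{\rm island}=\min_{v_{\rm I}<v<v_{\rm II}}\Big[\frac{c_{\rm I}}6\log\frac{H_{\rm I}(v,u_{\rm I})}{H_0(v,v_{\rm II})}+\frac{c_{\rm II}}6\log\frac{H_{\rm II}(v,u_{\rm II})}{H_0(v_{\rm I},v)}\Big]+\frac{c_{\rm I}+c_{\rm II}}{6}\log\frac{2H_0(v_{\rm I},v_{\rm II})}{\varepsilon\delta}.
$$

It also follows that the crossing point approaches the set of minimal quantum extremal surfaces. For $\mu_i=0$ and equal times we recover the result of [1].

**There is a geodesic of length $\min F$.** Let $v_*$ minimize $F$, and let $r_*$ be the corresponding maximizer in $r$. From this brane point follow the gradient line of each $d_i$ back towards $v_i$. For the moment, allow $\rho_i$ to take any real value.

By (3.5), $p_{\rm in}$ and $p_{\rm out}$ keep their signs and stay bounded uniformly in $\delta$. As $v\to v_i$, $p_{\rm in}$ has a nonzero limit while $p_{\rm out}\simeq L_i(v-v_i)/2$. So $\rho_i\to-\infty$ and $r\to-2\dot P_i/P_i$, and the curve ends at $A_i$.

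We must check that it stays on the physical side of the brane. On $[v_{\rm I},v_{\rm II}]$ the ratio $\dot P_i/P_i$ is bounded. Also $\dot Q_i/Q_i=1/(v-v_i)+O(1)$, whose leading term has the sign of $p$. By (3.4), $\rho_i'\ge1-O(\delta^2)>0$ wherever $\rho_i\ge\rho_i^*$. The curve therefore cannot reach the brane before $v_*$.

The tangential momenta of the two arcs match because $d_{\rm I}+d_{\rm II}$ is stationary. Both arcs have unit speed and arrive with $\rho_i'>0$, so they join into a $C^1$ geodesic.

**No geodesic is shorter.** Consider any geodesic from $A_{\rm I}$ to $A_{\rm II}$ with $\ell\le\min F$. Because $u_i>v_{\rm II}$ for both $i$, we can choose the curves of section 3.3, independently of $\delta$. Then $\bar r$, $1/\bar m$ and the total variation of $w$ are bounded.

The net change of $\rho$ between the cutoffs is $(L_{\rm I}+L_{\rm II})\log(1/\varepsilon\delta)+O(1)$, and so is $\min F$. Inequality (3.8) therefore has two consequences:

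- $\int|d\rho|$ exceeds the net change of $\rho$ by at most $O(1)$;
- $\int p(\bar m+x^2)\,dv=O(1)$, so $p=O(1)$ by (3.10).

By (3.11), after its first contact with the brane the geodesic penetrates side II to a depth $\rho_{\rm II}^*-O(1)$. Returning to the brane would add twice this amount to $\int|d\rho|$, which is impossible for small $\delta$.

So the geodesic crosses exactly once. Its crossing point is a critical point of $d_{\rm I}+d_{\rm II}$, and its length is at least $\min F$. This proves (4.5).

### 4.3 A black hole formed from pure states

We now send in a train of $N$ identical pulses from each side. Let $f_i(u)=u$ outside $[0,N]$. Inside this interval let $f_i(u)-u$ have period 1 and vanish near the integers. Take $\mu_i=-2\{f_i,u\}$, and assume $f_{\rm I}\ne f_{\rm II}$. One of the two may be the identity.

The state is pure, and

$$
H_i(v,u)=\frac{f_i(u)-f_i(v)}{\sqrt{\dot f_i(u)\dot f_i(v)}}
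$$

lies between $(u-v)/C$ and $C(u-v)$. For the rest of section 4, constants may depend on the pulse shapes and on the parameters of the model. They do not depend on $N$, on the time, or on the region, and they stay bounded as $\delta\to0$.

Between any two integers, and for any $\chi$,

$$
\int\big(\dot\chi^2+\tfrac14\mu_i\chi^2\big)=\int\frac{1}{\dot f_i}\Big[\frac{d}{du}\Big(\chi\sqrt{\dot f_i}\Big)\Big]^2 .
\tag{4.6}
$$

This vanishes only for $\chi\propto\dot f_i^{-1/2}$. The two zero modes differ, so within the pulse train the form is strictly positive for every proper mixture of $\mu_{\rm I}$ and $\mu_{\rm II}$. This has two consequences.

First, a horizon forms on the brane, where $\mu$ is such a mixture. Null rays heading for the interface are the curves $r=-2\dot\chi/\chi$, with $\chi$ a solution of (2.4), and they arrive when $\chi=0$. The horizon is the limiting ray, which has $\chi=1$ for $v>N$ and $\chi>0$ everywhere.

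For $v<0$ this solution is $\chi=\chi_0-\chi_1v$. Integrating by parts gives $\chi_0\chi_1=\int_0^N(\dot\chi^2+\mu\chi^2/4)>0$, so the horizon lies at $r>0$. Part of the initial Poincaré patch of the brane can no longer signal to the baths.

Second, the periodic extension of the outgoing flux $\bar\mu_i$ gives a Hill operator whose lowest periodic eigenvalue is positive. Its Floquet solutions are therefore $e^{\pm\gamma_iv}$ times positive periodic functions, with

$$
\gamma_i>0 .
$$

For comparison, a thermal flux has $\gamma=\pi/\beta$. Although the input is pure, the outgoing flux in each bath gives $\bar H_i$ the exponential growth of thermal radiation.

### 4.4 The Page curve

Collect the radiation at time $t$ in the region $R$ given by $\sigma\le y\le\Lambda$ in both baths, with $\sigma\ge1$ and $\Lambda\ge\sigma+2$. The endpoints are $(v_1,u_1)=(t-\Lambda,t+\Lambda)$ and $(v_2,u_2)=(t-\sigma,t+\sigma)$. The number of outgoing pulses inside $R$ is

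$$
n(t)=\big|[v_1,v_2]\cap[0,N]\big| .
$$

We subtract $\frac{c_i}{6}\log(1/\varepsilon)$ for each endpoint on side $i$, and the corresponding amount from lengths.

Homology allows two pairings of the endpoints. In the island pairing both geodesics join opposite sides at equal $v$. They are unique by section 3.1, and

$$
S_{\rm isl}=\sum_i\frac{c_i}{6}\log\big[H_i(v_1,u_1)H_i(v_2,u_2)\big]+2\log g=2\log g+O(\log\Lambda).
\tag{4.7}
$$

By (4.3) this is the sum of the island entropies for the two pairs of endpoints, up to $O(\delta^2)$.

In the other pairing each geodesic returns to its own side. If neither touches the brane, we get the Hawking result

$$
S_{\rm H}=\sum_i\frac{c_i}{6}\log\big[H_i(u_2,u_1)\bar H_i(v_1,v_2)\big]=\frac{c_{\rm I}\gamma_{\rm I}+c_{\rm II}\gamma_{\rm II}}{6}\,n+O(\log\Lambda).
\tag{4.8}
$$

Appendix A derives both expressions in (4.8), and shows that these geodesics do avoid the brane when $\delta$ is small.

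Purity and subadditivity require $S(R)\le S_{\rm isl}$, so the growth of (4.8) must stop. To find the actual entropy we must also control the geodesics that pass behind the brane and return.

**The island dominates at every tension.** Apply section 3.3 with both curves on the slice of constant $t$. Then

$$
r_i=\frac{\ddot f_i(v)}{\dot f_i(v)}+\frac{2\dot f_i(v)}{f_i(2t-v)-f_i(v)},\qquad m_i\ge\frac1{C\Lambda^2}.
$$

The second term of $r_i$ is $O(1/y)$. Thus $r_i$ is bounded, and $w$ equals $\log(\dot f_{\rm I}/\dot f_{\rm II})$ plus a function of total variation $O(\log\Lambda)$. Let

$$
\mathcal V=\int_0^1\Big|\,d\log\frac{\dot f_{\rm I}}{\dot f_{\rm II}}\Big|>0 .
$$

Take any geodesic joining the two endpoints on side $i$, and split (3.9) into three ranges of $v$.

The range $[v_1+1,v_2-1]$ contributes at least $b\int|dw|\ge b\mathcal Vn-C\log\Lambda$.

On each of the two end ranges $w$ varies by $O(1)$. Also $a\ge e^{-\rho_i/L_i}/C$ everywhere, if $\rho_i$ is continued linearly across the brane. The metric in (3.9) therefore dominates that of a hyperbolic plane of radius $L_i$, in which the geodesic starts at height $O(\Lambda\varepsilon)$ and moves one unit horizontally. Each end range contributes at least $L_i\log(1/\Lambda\varepsilon)-C$.

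After the subtraction, every such geodesic obeys

$$
\frac{\ell}{4G_N}\ \ge\ \frac{\mathcal V}{12}\sqrt{c_{LR}(c_{\min}-c_{LR})}\;n-C\log\Lambda .
\tag{4.9}
$$

Comparing with (4.7), we conclude that at every tension

$$
S(R)=S_{\rm isl}\quad\text{whenever}\quad \frac{\mathcal V}{12}\sqrt{c_{LR}(c_{\min}-c_{LR})}\;n\ \ge\ \log g+C\log\Lambda .
\tag{4.10}
$$

**The whole curve at large tension.** There are constants $\delta_0,\nu>0$ such that, for $\delta<\delta_0$ and $\Lambda\le\delta^{-\nu}$,

$$
\boxed{\;S(R)=\min\{S_{\rm H},\,S_{\rm isl}\}\quad\text{for all }t\text{ and }N\;}
\tag{4.11}
$$

To prove this, set $E=\log(1/\delta)$ and take $\nu<1/2$. Suppose that a pair of same-side geodesics has entropy $S\le\min\{S_{\rm H},S_{\rm isl}\}$, and that one of them, $\Gamma$, touches the brane.

By (4.7), and by (4.9) applied to the other geodesic, the subtracted length of $\Gamma$ is at most $CE$. Since $\Gamma$ reaches the brane, its subtracted $\int|d\tilde\rho|$ is at least $-C\log\Lambda$. Inequalities (3.8) and (3.10) then give

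$$
p\le p_0=C\Lambda^2E\ll\delta^{-2}.
$$

Appendix A shows that $\dot Q/Q-\dot P/P\ge-C$, so (3.11) applies. Thus $\Gamma$ penetrates the other side to a depth $\rho_j^*-C\log(\Lambda E)$ and comes back. By (3.8), its subtracted length is at least $2(\rho_{\rm I}^*+\rho_{\rm II}^*)-C\log(\Lambda E)$. Adding (4.9) for the other geodesic,

$$
S\ \ge\ 2\log g+\frac nC-C\log(\Lambda E).
$$

The assumption $S\le S_{\rm isl}$ now gives $n\le C\log(\Lambda E)$. The assumption $S\le S_{\rm H}$ then gives $2\log g\le C\log(\Lambda E)$. But $\log g\ge E/C$, while $\log(\Lambda E)\le\nu E+\log E$. This is a contradiction for small $\nu$ and $\delta$, which proves (4.11).

While the pulses are entering $R$ and none has left it, $n=t-\sigma$. The entropy follows (4.8) until the Page time

$$
t_P=\sigma+\frac{12\log g}{c_{\rm I}\gamma_{\rm I}+c_{\rm II}\gamma_{\rm II}}+O(\log\Lambda),
\tag{4.12}
$$

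provided that $N+\sigma$ and $\Lambda$ exceed this value. The restriction $\Lambda\le\delta^{-\nu}$ leaves ample room, since $t_P-\sigma$ is of order $\log(1/\delta)$.

Afterwards the island takes over. Once the whole train lies inside $R$, the entropy is exactly $2\log g+\frac{c_{\rm I}+c_{\rm II}}{6}\log(4\sigma\Lambda)$, with no dependence on the pulses.

## 5 Beyond the thin brane

Let $a(\rho)$ now describe a smooth AdS$_2$-sliced domain wall of Einstein gravity, supported by minimally coupled scalars that depend only on $\rho$. We assume that $a$ is asymptotic to a multiple of $e^{|\rho|/L_i}$ at the two ends, with $|\partial_\rho a|/a\to1/L_i$. Define $Z$ and $\lambda$ by the same integrals as before.

The metric (2.6) is again a solution, with unchanged scalar profiles. To see this, note that the shape operator of the slices is

$$
K=\frac{\partial_\rho a}{a}\,\mathbb 1+\frac12\,\partial_\rho\mu\;\partial_r\otimes dv ,
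$$

and that $\partial_r\otimes dv$ is nilpotent. The Gauss equation is unchanged, because neither $\det K$ nor the curvature of the slices depends on $\mu$. The Codazzi equation is unchanged, because $\nabla v=\partial_r/a^2$ is null, divergence-free and annihilates $\mu$. The $\mu$-dependent part of $\partial_\rho K+K^2$ is proportional to $\partial_\rho(a^2\partial_\rho\mu)=0$. Finally, the scalar equations involve only $\sqrt{-\det g}=a^2$.

The derivations of (3.2) and (3.6) did not use the form of $a$. They hold as they stand, with $\log g$ defined by the vacuum value of (3.2). The proof of (4.10) needs only one more input, namely $b^2\equiv\inf B>0$. We now derive this from the null energy condition.

Set $d\theta=d\rho/a$ and $h=1/a$. The null energy condition is $\partial_\theta^2h+h\ge0$, and $h$ vanishes at both ends of its domain. Let $Z_<$ and $Z_>$ be the integrals of $h\,d\theta$ on either side of a point $\theta_0$. Then

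$$
B=\frac{1}{Z^2}\Big(\frac{Z_<Z_>}{h^2}-1\Big).
$$

By Sturm comparison, $h$ lies above its tangent sinusoid $h_0\cos(\theta-\theta_1)$ within a distance $\pi$ of $\theta_0$. The positive arc of this sinusoid must therefore fit inside the domain. Integrating over the arc gives

$$
Z_<\ge h_0\big[1+\sin(\theta_0-\theta_1)\big],\qquad Z_>\ge h_0\big[1-\sin(\theta_0-\theta_1)\big].
$$

Hence $Z_<Z_>\ge h(\theta_0)^2$, so $B\ge0$.

At the two ends $B\to(L_iZ/2-1)/Z^2$. The tangent sinusoid there has amplitude $1/L_i$, and the same comparison gives $Z\ge2/L_i$.

In either case, equality forces $h$ to be a single sinusoidal arc, which is pure AdS$_3$. For any other wall, continuity gives $\inf B>0$. So (4.9) and (4.10) hold with the coefficient of $n$ replaced by $b\mathcal V/4G_N$.

## 6 Conclusions

We have derived the island formula from the HRT prescription for a holographic interface subject to arbitrary incoming energy fluxes. The brane picture also reproduces the transmission coefficient at maximal tension. For pure incoming states we obtained a black hole formed by collapse, together with its Page curve.

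This last effect needs a genuine interface. A conformal boundary reflects the pulses of section 4.3 intact, and no Hawking growth occurs. A partially transmitting interface mixes the two fluxes, and it is the mixture that has a positive Floquet exponent.

Some limitations remain. The error estimate in (4.5) holds for fixed fluxes and endpoints. At intermediate tension and before the onset of (4.10), we have bounded the competing geodesics but have not identified the shortest. For thick walls we have computed the entropy but have not given a two-dimensional description.

Finally, a conformal interface stores no energy, so our Page curve saturates at a height set by $2\log g$. It would be interesting to see whether the identity (3.6) survives for non-conformal interfaces, where a long-lived black hole could form.

## A Estimates for the outgoing flux

We use the setting of section 4.4 and drop the index $i$.

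**A Green's function bound.** For $v_1<v<v_2$ let

$$
\mathcal G(v)=\frac{\bar H(v_1,v)\,\bar H(v,v_2)}{\bar H(v_1,v_2)}.
$$

Then $1/\mathcal G(v)$ is the minimum of $\int_{v_1}^{v_2}(\dot\chi^2+\bar\mu\chi^2/4)$ over functions with $\chi(v_1)=\chi(v_2)=0$ and $\chi(v)=1$. It is therefore concave in $\bar\mu$.

Now $\bar\mu$ is a mixture of $\mu_{\rm I}$ and $\mu_{\rm II}$, and for each of these $H(v,u)$ is comparable to $u-v$. So, on any interval,

$$
\mathcal G(v)\le C\,\frac{(v-v_1)(v_2-v)}{v_2-v_1}.
\tag{A.1}
$$

**The Hawking geodesics.** The solution of (3.5) that joins $(v_1,u_1)$ to $(v_2,u_2)$ is

$$
p_{\rm in}=\frac L2\,\frac{H(v,u_1)H(v,u_2)}{H(u_2,u_1)},\qquad p_{\rm out}=\frac L2\,\mathcal G(v).
$$

By (2.9) and (3.3), its length is $L\log[H(u_2,u_1)\bar H(v_1,v_2)/\varepsilon^2]$, the standard result [18]. Using (A.1) and $u_1-u_2=v_2-v_1$,

$$
e^{2\rho_i/L}=\frac{p_{\rm out}}{p_{\rm in}}\le C\,\frac{(v-v_1)(v_2-v)}{(u_1-v)(u_2-v)}\le C .
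$$

Since $\rho_i^*\to\infty$ as $\delta\to0$, the geodesic avoids the brane for small $\delta$, uniformly in $N$, $t$, $\sigma$ and $\Lambda$.

**Growth of $\bar H$.** The interval $[v_1,v_2]$ consists of a periodic part of length $n$ and at most two parts without flux. Multiplying transfer matrices gives $\bar H(v_1,v_2)\le C\Lambda^2e^{\gamma n}$.

For the lower bound, (A.1) lets us remove a piece from either end at the cost of a constant factor, provided the piece carries no flux or is shorter than one period.

- If $n\ge1$, remove the parts without flux. On the periodic part, the Floquet solutions give $\bar H\ge e^{\gamma n}/C$.
- If $n<1$, remove the periodic part. What remains carries no flux and has length at least 1, so $\bar H\ge1$ there.

Thus $\log\bar H(v_1,v_2)=\gamma n+O(\log\Lambda)$, which completes (4.8).

**Logarithmic derivatives.** The function $q=\dot Q/Q$ obeys $\dot q=\bar\mu/4-q^2$. If it ever fell below $-\frac12\sup|\bar\mu|^{1/2}$, it would diverge in finite time and $Q$ would vanish. This contradicts (2.5), so $q\ge-C$. The bound $\dot P/P\le C$ follows from the explicit form of $H_i$ in section 4.3.
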